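\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acor}[atheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\t}{\mathbbm{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title[Partition algebras and dimension shifting]{The homology of the partition algebras by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J06, 16E40 (primary), 20B30 (secondary)}
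\keywords{Partition algebras, homological stability, dimension shifting}

\begin{document}

\begin{abstract}
Boyd, Hepworth and Patzt proved that the partition algebra $\P_n(R,\delta)$ and the symmetric group $\fS_n$ have the same homology in a range of degrees, and in every degree if $\delta$ is a unit. We give a short proof of both statements, using only commuting idempotents and one family of short exact sequences. One more step extends the known range from $i\le n$ to $i\le 2n-2$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Homological stability is now known for many families of augmented algebras, among them the Iwahori--Hecke algebras of type $A$~\cite{Hep}, the Temperley--Lieb algebras~\cite{BH,Sroka} and the Brauer algebras~\cite{BHPBrauer}. The partition algebras of Jones~\cite{Jones} and Martin~\cite{Martin} were added to the list by Boyd, Hepworth and Patzt~\cite{BHP}. Boyde~\cite{Boyde} then found a shorter argument, which was developed further by Fisher--Graves~\cite{FG} and Cranch--Graves~\cite{CG}. The purpose of this paper is to give a simpler argument still.

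Fix a commutative ring $R$ and an element $\delta\in R$. The partition algebra $\P_n=\P_n(R,\delta)$ has an $R$-basis of \emph{diagrams}, which are partitions of $n$ left nodes and $n$ right nodes into blocks. Those in which every block consists of one left node and one right node are the \emph{permutation diagrams}. They span a copy of $R\fS_n$, and the other diagrams span a two-sided ideal. So we have algebra maps
\[
R\fS_n\xrightarrow{\ \iota\ }\P_n\xrightarrow{\ \pi\ }R\fS_n
\]
whose composite is the identity. We write $\t$ for the trivial module $R$ of $\fS_n$, and let $\P_n$ act on it through $\pi$. The induced maps
\[
H_i(\fS_n;\t)\xrightarrow{\ \iota_\ast\ }\Tor_i^{\P_n}(\t,\t)\xrightarrow{\ \pi_\ast\ }H_i(\fS_n;\t)
\]
again compose to the identity. We prove the two main theorems of~\cite{BHP}, the second with the larger range obtained in~\cite{Boyde}.

\begin{atheorem}\label{thma}
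If $\delta$ is a unit of $R$, then $\iota_\ast$ and $\pi_\ast$ are mutually inverse isomorphisms for all $n$ and $i$.
\end{atheorem}

\begin{atheorem}\label{thmb}
For any $\delta$, the maps $\iota_\ast$ and $\pi_\ast$ are mutually inverse isomorphisms when $n\ge i+1$, and in particular when $n\ge 2i+1$.
\end{atheorem}

As in~\cite{BHP}, stability follows. Adding a horizontal strand gives an inclusion $\P_{n-1}\to\P_n$ that is compatible with $\iota$ and $\pi$.

\begin{acor}\label{corc}
The map $\Tor_i^{\P_{n-1}}(\t,\t)\to\Tor_i^{\P_n}(\t,\t)$ is an isomorphism for $n\ge 2i+1$. This range is sharp: if $R=\mathbb F_2$ and $n=2i\ge2$, the map is not surjective. Moreover, $\iota$ induces an isomorphism
\[
\varinjlim_n H_\ast(\fS_n;\t)\cong\varinjlim_n\Tor_\ast^{\P_n}(\t,\t).
\]
\end{acor}

To deduce this, recall Nakaoka's results~\cite{Nak60,Nak61} that $H_i(\fS_{n-1};\t)\to H_i(\fS_n;\t)$ is an isomorphism for $n\ge 2i+1$, and is not surjective when $R=\mathbb F_2$ and $n=2i\ge 2$. The first claim of the corollary is trivial for $i=0$. For $i\ge1$ we have $n-1\ge i+1$, so Theorem~\ref{thmb} identifies our map with Nakaoka's. The second claim holds because Nakaoka's map is always a retract of ours. The third is immediate from Theorem~\ref{thmb}.

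Cranch and Graves~\cite{CG} extended Theorem~\ref{thmb} to degree $i=n$ for $n\ge2$, which is the best range we know of in the literature. A short supplement to our proof finds the optimal one.

\begin{atheorem}\label{thmd}
For any $\delta$, the maps $\iota_\ast$ and $\pi_\ast$ are mutually inverse isomorphisms when $i\le 2n-2$. If $n\ge2$, $R=\Z$ and $\delta$ is even, then
\[
\Tor_{2n-1}^{\P_n}(\t,\t)\cong H_{2n-1}(\fS_n;\t)\oplus\Z/2 .
\]
\end{atheorem}

\subsection{Outline, and comparison to earlier proofs}

Section~\ref{sec-algebras} introduces the modules that we use. Section~\ref{sec-change} reduces the problem to the vanishing of $\Tor_i^{\P_n}(\t,R\fS_n)$. Section~\ref{sec-shift} contains the main argument, which shows that
\[
\Tor_i^{\P_n}(\t,R\fS_n)\cong\Tor_{i-n}^{\P_n}(\t,F_0)\qquad(i\ge1),
\]
where $F_0$ is the module of diagrams with no right nodes. The right-hand side is zero for $i<n$ because its degree is negative, and it is always zero if $\delta$ is a unit. This gives Theorems~\ref{thma} and~\ref{thmb} in Section~\ref{sec-proof}. Section~\ref{sec-optimal} is needed only for Theorem~\ref{thmd}.

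The proof in~\cite{BHP} combines inductive resolutions, a substitute for Shapiro's lemma, a high connectivity theorem and a spectral sequence. The method of~\cite{Boyde,CG} covers $\ker\pi$ by $n+\binom n2$ left ideals, which record either that a right node is a singleton or that two right nodes share a block. One determines which multiple intersections of these ideals are nonzero, constructs two families of retractions to show that all but one of the nonzero intersections are generated by idempotents, and proves that the associated Mayer--Vietoris complex is exact.

Our simplification comes from treating the two kinds of condition in turn. Shared blocks are removed first, all at once, by an idempotent. After that, a diagram with a prescribed singleton is just a diagram with one right node fewer. The induction therefore stays within a single family of modules. For Theorems~\ref{thma} and~\ref{thmb} there are no intersections to analyse, no retractions onto singleton ideals, and no complex or spectral sequence to construct.

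Several ingredients are borrowed. Fixing $n$ and changing rings along $\pi$ is Boyde's strategy~\cite{Boyde}, which follows Sroka~\cite{Sroka}. Passing to quotients one node at a time is the idea behind the inductive resolutions of~\cite{BH,BHP}. The module $F_0$ is the exceptional intersection in~\cite{Boyde,CG}. Our shift formula has a Temperley--Lieb precedent in \cite[Theorem~B]{Sroka}; see~\cite{BBRS} for the higher homology in that case. Finally, the idempotents of Lemma~\ref{lem-base} are standard ones from the M\"obius algebra~\cite{Solomon} of the partition lattice.

\section{Partition algebras}\label{sec-algebras}

Since $\P_0=R=R\fS_0$, we fix $n\ge1$ from now on. We will vary the number of right nodes in a diagram, as one does in the partition category~\cite{Deligne}.

\begin{defn}[The modules $F_m$]
For $m\ge0$, let $F_m$ be the free $R$-module on the partitions, or \emph{diagrams}, of the set consisting of the \emph{left nodes} $-1,\dots,-n$ and the \emph{right nodes} $1,\dots,m$. A node is a \emph{singleton} if it forms a block on its own.

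Given diagrams $\alpha\in F_n$ and $\beta\in F_m$, glue the right node $j$ of $\alpha$ to the left node $-j$ of $\beta$ for each $j$, and merge blocks that meet. Then erase the glued nodes, and multiply by $\delta$ for each block that disappears. The result is $\alpha\beta\in F_m$. This rule defines the algebra $\P_n=F_n$, and makes each $F_m$ a left $\P_n$-module.
\end{defn}

The action takes place at the left nodes. It therefore commutes with inserting a right singleton, with adding a new right node to the block of a given right node, and with erasing a right node (multiplying by $\delta$ if it was a singleton). We always renumber the right nodes in order after such an operation. Also, the action keeps right singletons as singletons, and never separates two right nodes that share a block. So the following quotients are $\P_n$-modules.

\begin{defn}[The modules $Q_{m,k}$]
For $0\le k\le m\le n$, call a diagram in $F_m$ \emph{$k$-good} if its right nodes lie in distinct blocks and none of $1,\dots,k$ is a singleton. Let $Q_{m,k}$ be the quotient of $F_m$ by the span of the diagrams that are not $k$-good. It has the $k$-good diagrams as an $R$-basis.
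\end{defn}

In an $n$-good diagram of $F_n$, each of the $n$ blocks containing a right node also contains a left node. Such diagrams are exactly the permutation diagrams. Hence the two ends of our family are
\begin{equation}\label{eq-ends}
Q_{0,0}=F_0\qquad\text{and}\qquad Q_{n,n}=\P_n/\ker\pi=R\fS_n .
\end{equation}

For $1\le a<b\le n$, let $V_{ab}\in\P_n$ be the diagram with blocks $\{-a,-b,a,b\}$ and $\{-c,c\}$ for $c\ne a,b$. Right multiplication by $V_{ab}$ merges the blocks of the right nodes $a$ and $b$, with no factor of $\delta$. Thus the $V_{ab}$ are commuting idempotents. They lie in $\ker\pi$.

For a left $\P_n$-module $N$ we abbreviate
\[
\T_i(N)=\Tor_i^{\P_n}(\t,N),
\]
which is zero for $i<0$. We call $N$ \emph{acyclic} if $\T_i(N)=0$ for all $i$, \emph{including $i=0$}. If $e\in\P_n$ is idempotent, then $\P_ne$ is projective and $\T_0(\P_ne)\cong\t\cdot e$. So $\P_ne$ is acyclic whenever $e$ is an idempotent in $\ker\pi$.

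\section{The change of rings principle}\label{sec-change}

The following standard argument plays the same role here as in~\cite{Boyde}.

\begin{lem}\label{lem-change}
Let $d\ge1$, and suppose that $\T_i(R\fS_n)=0$ for $0<i<d$. Then $\iota_\ast$ and $\pi_\ast$ are mutually inverse isomorphisms in degrees $i<d$.
\end{lem}

\begin{proof}
Take a free resolution $C_\ast\to\t$ of right $\P_n$-modules. Then $C_\ast\otimes_{\P_n}R\fS_n$ is a complex of free right $R\fS_n$-modules, with homology $\t$ in degree $0$ and no homology in degrees $0<i<d$. In degrees at most $d$ it therefore agrees with a free $R\fS_n$-resolution $C'_\ast\to\t$. The quotient maps $C_i\to C'_i$ for $i\le d$ extend to a $\P_n$-linear chain map. The resulting map $C_\ast\otimes_{\P_n}\t\to C'_\ast\otimes_{R\fS_n}\t$ induces $\pi_\ast$, and is bijective in degrees at most $d$. So $\pi_\ast$ is an isomorphism for $i<d$, and its right inverse $\iota_\ast$ is its inverse.
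\end{proof}

\section{Dimension shifting}\label{sec-shift}

This section proves the following theorem, by moving between the two modules in~\eqref{eq-ends}.

\begin{thm}\label{thm-shift}
For all $i\ge1$ we have $\T_i(R\fS_n)\cong\T_{i-n}(F_0)$.
\end{thm}

\subsection{Removing shared blocks}

\begin{lem}\label{lem-base}
For $1\le m\le n$, the modules $F_m$ and $Q_{m,0}$ are projective. For $1\le m<n$ they are acyclic.
\end{lem}

\begin{proof}
Consider the commuting idempotents
\[
e=\prod_{m<b\le n}V_{mb},\qquad f=\prod_{1\le a<b\le m}(1-V_{ab}).
\]
The ideal $\P_ne$ is spanned by the diagrams in which $m,\dots,n$ all share a block. So adding nodes $m+1,\dots,n$ to the block of $m$ is an isomorphism $F_m\to\P_ne$. It carries the kernel of $F_m\to Q_{m,0}$ onto $L=\sum_{a<b\le m}\P_neV_{ab}$.

We have $Lf=0$, and expanding $f$ shows that $x-xf\in L$ for all $x\in\P_ne$. Hence $L$ is the kernel of right multiplication by $f$ on $\P_ne$, and $Q_{m,0}\cong\P_nef$. Both $e$ and $ef$ are idempotent, and both lie in $\ker\pi$ if $m<n$.
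\end{proof}

\subsection{Removing singletons}

\begin{lem}\label{lem-ses}
For $0\le k<m\le n$ there is an exact sequence of $\P_n$-modules
\[
0\longrightarrow Q_{m-1,k}\longrightarrow Q_{m,k}\longrightarrow Q_{m,k+1}\longrightarrow0,
\]
in which the first map inserts a singleton in position $k+1$.
\end{lem}

\begin{proof}
The kernel of the projection $Q_{m,k}\to Q_{m,k+1}$ has as basis the $k$-good diagrams in which $k+1$ is a singleton. A diagram in $F_{m-1}$ is $k$-good if and only if it is $k$-good after this singleton is inserted. So insertion is well defined on $Q_{m-1,k}$, and takes its basis bijectively to that of the kernel.
\end{proof}

\begin{ex}
For $n=2$ the three sequences, with the ranks of their terms over $R$, are
\begin{align*}
&0\to Q_{1,0}\to Q_{2,0}\to Q_{2,1}\to0 &&(5,\,10,\,5),\\
&0\to Q_{1,1}\to Q_{2,1}\to R\fS_2\to0 &&(3,\,5,\,2),\\
&0\to F_0\to Q_{1,0}\to Q_{1,1}\to0 &&(2,\,5,\,3).
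\end{align*}
The first shows that $\T_i(Q_{2,1})=0$ for $i>0$. The other two then lead from $R\fS_2$ to $F_0$, each shifting the degree by one.
\end{ex}

\subsection{Proof of Theorem~\ref{thm-shift}}

We first claim that
\begin{equation}\label{eq-vanish}
\T_i(Q_{m,k})=0\quad\text{whenever }0\le k<m\le n\text{ and }(i,m)\ne(0,n).
\end{equation}
We use induction on $k$, the case $k=0$ being Lemma~\ref{lem-base}. For $k+1<m\le n$, Lemma~\ref{lem-ses} gives an exact sequence
\[
\T_i(Q_{m,k})\longrightarrow\T_i(Q_{m,k+1})\longrightarrow\T_{i-1}(Q_{m-1,k}).
\]
By induction the first term vanishes if $(i,m)\ne(0,n)$, and the last term always vanishes, since $k<m-1<n$. This proves~\eqref{eq-vanish}.

Now take $k=m-1$ in Lemma~\ref{lem-ses}, to obtain the exact sequence
\[
\T_i(Q_{m,m-1})\to\T_i(Q_{m,m})\xrightarrow{\ \partial\ }\T_{i-1}(Q_{m-1,m-1})\to\T_{i-1}(Q_{m,m-1}).
\]
By~\eqref{eq-vanish}, the map $\partial$ is an isomorphism for all $i$ if $m<n$, and for $i\ge2$ if $m=n$. It is also an isomorphism when $m=n$ and $i=1$. Indeed, the first term still vanishes, and the image of the last map is spanned by elements $1\otimes[\alpha]=1\cdot\alpha\otimes[1]$ with $\alpha\in\P_n$ a diagram having a singleton, all of which are zero. So for $i\ge1$ we have
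\[
\T_i(Q_{n,n})\cong\T_{i-1}(Q_{n-1,n-1})\cong\dots\cong\T_{i-n}(Q_{0,0}),
\]
and~\eqref{eq-ends} completes the proof.\qed

\section{Proofs of Theorems~\ref{thma} and~\ref{thmb}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
For $0<i<n$, Theorem~\ref{thm-shift} gives $\T_i(R\fS_n)\cong\T_{i-n}(F_0)=0$. Apply Lemma~\ref{lem-change} with $d=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Inserting $n$ right singletons identifies $F_0$ with the left ideal $K\subseteq\P_n$ spanned by the diagrams whose right nodes are all singletons. Let $U\in K$ be the diagram in which all $2n$ nodes are singletons. Then $xU=\delta^nx$ for every $x\in K$. So $K$ is generated by the idempotent $\delta^{-n}U\in\ker\pi$, and $F_0$ is acyclic. By Theorem~\ref{thm-shift}, Lemma~\ref{lem-change} now applies for every $d$.
\end{proof}

\section{Proof of Theorem~\ref{thmd}}\label{sec-optimal}

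To go further we resolve $F_0$ by the other modules $F_m$. For $1\le j\le m$, let $d_j\colon F_m\to F_{m-1}$ be the $\P_n$-linear map that erases the right node $j$, multiplying by $\delta$ if it was a singleton. Put $D=\sum_{j=1}^m(-1)^{j-1}d_j$.

\begin{lem}\label{lem-resolution}
The sequence $\cdots\xrightarrow{D}F_2\xrightarrow{D}F_1\xrightarrow{D}F_0\to0$ is exact.
\end{lem}

\begin{proof}
For $a<b$, both $d_ad_b$ and $d_{b-1}d_a$ erase the nodes $a$ and $b$, with a factor of $\delta$ for each block contained in $\{a,b\}$. Hence $D^2=0$. Exactness follows from the usual extra degeneracy argument. Let $s\colon F_m\to F_{m+1}$ be the $R$-linear map that adds a new first right node to the block of $-1$. Then $d_1s=\mathrm{id}$ and $d_{j+1}s=sd_j$, so $Ds+sD=\mathrm{id}$.
\end{proof}

Let $Z=\coker(D\colon F_{n+1}\to F_n)$, which is a quotient of $\P_n$.

\begin{lem}\label{lem-Z}
If $n\ge2$, then $\T_0(Z)\cong R/(2,\delta)$.
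\end{lem}

\begin{proof}
Let $\varepsilon\colon\P_n\to R$ be the augmentation, which is $1$ on permutation diagrams and $0$ on the others. Then $\T_0(Z)$ is the quotient of $R$ by the ideal generated by the elements $\varepsilon(D\beta)$, for diagrams $\beta\in F_{n+1}$. Every $\varepsilon(d_j\beta)$ vanishes unless $\beta$ arises from a permutation diagram by inserting one right node. There are two ways to do this.
\begin{itemize}
\item The new node $a$ is a singleton. Then only $d_a$ contributes, and $\varepsilon(D\beta)=\pm\delta$.
\item The new node joins a block, whose right nodes are then $a$ and $b$, say. Only $d_a$ and $d_b$ contribute, and $\varepsilon(D\beta)=(-1)^{a-1}+(-1)^{b-1}\in\{0,\pm2\}$.
\end{itemize}
Since $n\ge2$, the value $2$ occurs, with $\{a,b\}=\{1,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmd}]
Lemma~\ref{lem-resolution} gives an exact sequence
\[
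0\to Z\to F_{n-1}\to\dots\to F_1\to F_0\to0,
\]
which for $n=1$ says that $Z\cong F_0$. The modules $F_1,\dots,F_{n-1}$ are acyclic by Lemma~\ref{lem-base}, so $\T_j(F_0)\cong\T_{j-(n-1)}(Z)$ for all $j$. Set $d=2n-1$. Theorem~\ref{thm-shift} now gives
\[
\T_i(R\fS_n)\cong\T_{i-d}(Z)\qquad(i\ge1).
\]
This vanishes for $0<i<d$, and the first claim follows from Lemma~\ref{lem-change}.

For the second claim we use the base change spectral sequence \cite[Theorem~5.6.6]{Weibel},
\[
E^2_{p,q}=\Tor_p^{R\fS_n}\bigl(\T_q(R\fS_n),\t\bigr)\Longrightarrow\Tor_{p+q}^{\P_n}(\t,\t).
\]
Its edge map to the row $q=0$ is $\pi_\ast$, which is surjective, so no nonzero differential leaves that row. The rows $0<q<d$ are zero. Hence the kernel of $\pi_\ast$ in degree $d$ is $E^2_{0,d}$, the module of $\fS_n$-coinvariants of $\T_d(R\fS_n)\cong\T_0(Z)$. When $n\ge2$, $R=\Z$ and $\delta$ is even, Lemma~\ref{lem-Z} gives $\T_0(Z)\cong\Z/2$, on which every group action is trivial. So the kernel is $\Z/2$, and $\iota_\ast$ provides the splitting.
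\end{proof}

\begin{thebibliography}{BBRS25}

\bibitem[BBRS25]{BBRS}
R.~Boyd, G.~Boyde, O.~Randal-Williams and R.~J.~Sroka, \emph{Even Temperley--Lieb algebras and the dga of planar loops}, arXiv:2511.08550.

\bibitem[BH24]{BH}
R.~Boyd and R.~Hepworth, \emph{The homology of the Temperley--Lieb algebras}, Geom. Topol. \textbf{28} (2024), 1437--1499.

\bibitem[BHP21]{BHPBrauer}
R.~Boyd, R.~Hepworth and P.~Patzt, \emph{The homology of the Brauer algebras}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:2009.11590.

\bibitem[BHP23]{BHP}
R.~Boyd, R.~Hepworth and P.~Patzt, \emph{The homology of the partition algebras}, Pacific J. Math. \textbf{327} (2023); arXiv:2303.07979.

\bibitem[Boy24]{Boyde}
G.~Boyde, \emph{Stable homology isomorphisms for the partition and Jones annular algebras}, Selecta Math. (N.S.) \textbf{30} (2024); arXiv:2308.03214.

\bibitem[CG24]{CG}
J.~Cranch and D.~Graves, \emph{Cohomology of coloured partition algebras}, arXiv:2411.11776.

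\bibitem[Del07]{Deligne}
P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[FG24]{FG}
A.~Fisher and D.~Graves, \emph{Cohomology of Tanabe algebras}, arXiv:2410.00599.

\bibitem[Hep22]{Hep}
R.~Hepworth, \emph{Homological stability for Iwahori--Hecke algebras}, J. Topol. \textbf{15} (2022), 2174--2215.

\bibitem[Jon94]{Jones}
V.~F.~R.~Jones, \emph{The Potts model and the symmetric group}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994, 259--267.

\bibitem[Mar94]{Martin}
P.~Martin, \emph{Temperley--Lieb algebras for nonplanar statistical mechanics: the partition algebra construction}, J. Knot Theory Ramifications \textbf{3} (1994), 51--82.

\bibitem[Nak60]{Nak60}
M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. (2) \textbf{71} (1960), 16--42.

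\bibitem[Nak61]{Nak61}
M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. (2) \textbf{73} (1961), 229--257.

\bibitem[Sol67]{Solomon}
L.~Solomon, \emph{The Burnside algebra of a finite group}, J. Combinatorial Theory \textbf{2} (1967), 603--615.

\bibitem[Sro24]{Sroka}
R.~J.~Sroka, \emph{The homology of a Temperley--Lieb algebra on an odd number of strands}, Algebr. Geom. Topol. \textbf{24} (2024), 3527--3542.

\bibitem[Wei94]{Weibel}
C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
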